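# Tilting is fpqc-local, but unbounded silting is not

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that infinitely generated $n$-tilting modules descend along all faithfully flat ring homomorphisms, for every $n$. This solves the problem left open by Hrbek, Šťovíček and Trlifaj. The theorem holds more generally for bounded silting complexes, for pure homomorphisms, and for noncommutative algebras over the base. Boundedness cannot be dropped: descent fails for an unbounded silting object over a commutative ring of cardinality $\aleph_\omega$, the least possible cardinality. We also show that all silting objects are of finite type over commutative noetherian rings, but not over all valuation domains.

## 1. Introduction

Let $D(\Lambda)$ be the unbounded derived category of right modules over a ring $\Lambda$, graded cohomologically. We write $\operatorname{Hom}$ for its morphism groups and put
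$$T^{\perp_{>0}}=\{X:\operatorname{Hom}(T,X[i])=0\text{ for all }i>0\},$$
with similar notation for other ranges of $i$ and for sets of objects. An object $T$ *generates* if $T^{\perp_{\mathbb Z}}=0$.

An object $T$ is *silting* if it generates, lies in $T^{\perp_{>0}}$, and $T^{\perp_{>0}}$ is closed under coproducts. Equivalently, $(T^{\perp_{>0}},T^{\perp_{\le0}})$ is a t-structure [PV, Prop. 4.13]. A silting object is *bounded* if it is isomorphic to a bounded complex of projective modules. It is *of finite type* if $T^{\perp_{>0}}=\mathcal C^{\perp_{>0}}$ for a set $\mathcal C$ of compact objects. The $n$-tilting modules are exactly the modules of projective dimension at most $n$ that are silting objects (see [HŠT, §4] and [BHM, §3]).

### Previous results

Raynaud and Gruson [RG] proved that projectivity descends along faithfully flat maps $R\to S$ of commutative rings. Hrbek, Šťovíček and Trlifaj [HŠT] proved that being $n$-tilting is Zariski local. They obtained faithfully flat descent when $n\le1$, when $R$ is noetherian, and when the associated characteristic sequence is basic. They left the general case open.

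Breaz [Br] proved descent for two-term silting complexes. Breaz, Hrbek and Modoi [BHM] proved it for bounded silting complexes when $S$ generates $D(R)$. They showed that this hypothesis holds if $R$ is noetherian or $|R|<\aleph_\omega$. A tensor-triangulated version for compact objects is in [BMM].

That approach cannot give the general case. Aoki [Ao] and Zelich [Z] found faithfully flat maps that are not descendable. Recently Dai and Hu [DH, Prop. 4.3] found one with $\operatorname{Ext}^*_R(S,R)=0$, so $S$ need not generate $D(R)$.

Tilting modules and bounded silting objects are of finite type [BH, BŠ, MV]. For unbounded silting objects, finite type has remained a hypothesis, even in the classification over commutative noetherian rings [AH, Thm. 3.8].

### New results

A homomorphism $R\to S$ of commutative rings is *pure* if $M\to M\otimes_RS$ is injective for every $R$-module $M$. Faithfully flat maps are pure.

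**Theorem A.** *Let $R\to S$ be pure. Let $\Lambda$ be an $R$-algebra, not necessarily commutative, with $\operatorname{Tor}^R_{>0}(\Lambda,S)=0$. (This is automatic if $S$ is flat or $\Lambda=R$.) For $T\in D(\Lambda)$ put $T_S=T\otimes^{\mathbf L}_\Lambda(\Lambda\otimes_RS)$.*

1. *$T$ is a bounded silting object if and only if $T_S$ is. If $T_S$ is isomorphic to an $n$-tilting module, then so is $T$.*
2. *If $S$ generates $D(R)$, then $T$ is silting if and only if $T_S$ is.*

**Corollary.** *For every $n$, being $n$-tilting ascends along flat and descends along faithfully flat homomorphisms of commutative rings. A quasi-coherent sheaf on a scheme is locally $n$-tilting in the sense of [HŠT] if and only if its pullbacks to the members of some fpqc covering are.*

Part (2) has no boundedness or finite type hypothesis. It applies if $R$ is noetherian or $|R|<\aleph_\omega$ [BHM], and if $S$ is faithfully flat and countably presented [M, Cor. 3.33]. So arbitrary silting objects satisfy Zariski, étale and fppf descent. They do not satisfy fpqc descent.

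**Theorem B.** *There are a faithfully flat homomorphism $R\to S$ of commutative rings of cardinality $\aleph_\omega$ and an object $T\in D(R)$ such that $T\otimes_RS$ is a silting object of finite type, but $T$ is not silting.*

Our methods also determine whether the finite type theorem extends to unbounded objects. Definable classes are recalled in §3 and cosilting objects in §6.

**Theorem C.**

1. *If $T$ is a silting object over any ring, then $T^{\perp_{>0}}$ is definable and the character dual of $T$ is cosilting.*
2. *Over a commutative noetherian ring $R$, every silting object is of finite type. Hence the classes $T^{\perp_{>0}}$ of all silting objects correspond bijectively to the order-preserving maps $\operatorname{Spec}R\to\mathbb Z$.*
3. *There is a silting object over a valuation domain that is not of finite type.*

To prove Theorem A we do not try to build $R$ from $S$. We show that the class $\{X: X_S\in T_S^{\perp_{>0}}\}$ satisfies a Nakayama lemma with respect to $T$, which forces it to be built from $T$. In the bounded case this class contains a shift of $\Lambda$. The main external input is a theorem of Šaroch, stated in §3.

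## 2. Preliminaries

We write $\operatorname{Loc}(T)$ for the localizing subcategory generated by $T$. It equals $D(\Lambda)$ exactly when $T$ generates. A *preaisle* is a full subcategory closed under $[1]$, extensions and coproducts. It is then closed under cones and sequential homotopy colimits. Let $\langle T\rangle$ be the smallest preaisle containing $T$. We use three standard facts.

**(P1)** Every $X$ fits in a triangle $U\to X\to Z\to U[1]$ with $U\in\langle T\rangle$ and $Z\in T^{\perp_{\le0}}$ [AJS].

**(P2)** If $\cdots\to X_1\to X_0$ is a complex of complexes belonging to a preaisle, then its direct sum totalization belongs to the preaisle. Indeed, it is the homotopy colimit of the finite totalizations. By the bar resolution, preaisles are therefore closed under direct limits of complexes. If $\Lambda$ is an $R$-algebra, they are also closed under $-\otimes_R^{\mathbf L}M$ for every $R$-module $M$.

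**(P3)** A complex is *semifree* if it has a well-ordered homogeneous basis in which the differential of each element is a combination of earlier elements. Every object of $D(\Lambda)$ has a semifree representative. This is a directed union of finitely generated semifree subcomplexes, which are compact.

Call direct summands of semifree complexes *cofibrant*. Bounded complexes of projectives are examples. For cofibrant $P$,
$$\operatorname{Ext}^1_{\mathrm{Ch}(\Lambda)}(P,X)=\operatorname{Hom}(P,X[1]),$$
where $\mathrm{Ch}(\Lambda)$ is the abelian category of complexes. A *filtration* is a continuous well-ordered exhaustive chain of subobjects starting at $0$. Eklof's lemma [GT, 6.2] says that $\operatorname{Ext}^1(-,X)$ vanishes on an object if it vanishes on the factors of a filtration. In particular, if $P$ has a filtration with cofibrant factors $P_\alpha$, then $\bigcap_\alpha P_\alpha^{\perp_{>0}}\subseteq P^{\perp_{>0}}$.

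**Lemma 2.1.** *Let $\mathcal U$ be a preaisle with $T\in\mathcal U\subseteq T^{\perp_{>0}}$.*

(a) *If $T$ generates, then $T$ is silting and $\mathcal U=T^{\perp_{>0}}$.*

(b) *Suppose that $\bigcap_n\mathcal U[n]=0$, and that every $X\in\mathcal U$ with $\operatorname{Hom}(T,X)=0$ lies in $\mathcal U[1]$. Then $\mathcal U=\langle T\rangle$.*

*Proof.* We have $\langle T\rangle\subseteq\mathcal U\subseteq T^{\perp_{>0}}$. For $X\in T^{\perp_{>0}}$, the object $Z$ in (P1) lies in both $T^{\perp_{>0}}$ and $T^{\perp_{\le0}}$, hence in $T^{\perp_{\mathbb Z}}$.

In case (a) we get $Z=0$, so the three classes coincide and $T$ is silting.

In case (b), take $X\in\mathcal U$. Then $Z\in\mathcal U\cap T^{\perp_{\mathbb Z}}$. By hypothesis this intersection is closed under $[-1]$. Thus $Z\in\bigcap_n\mathcal U[n]=0$ and $X\in\langle T\rangle$. ∎

**Lemma 2.2.** *Let $R$ be commutative and let $\mathcal C$ be a set of compact objects of $D(R)$ containing $R$. There is $T\in D(R)$ such that for every commutative $R$-algebra $S$, including $R$ itself,*
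$$(\mathcal C_S)^{\perp_{>0}}=\langle T_S\rangle\subseteq T_S^{\perp_{>0}}\quad\text{in }D(S).$$

*Proof.* Represent the objects of $\mathcal C$ by bounded complexes of finitely generated projectives, and let $T_0$ be their sum. Let $T_{n+1}$ be the mapping cone of the sum of all chain maps $C[-i]\to T_n$ with $C\in\mathcal C$ and $i>0$. Put $T=\bigcup_nT_n$.

By compactness, $T$ lies in the preaisle $\mathcal C^{\perp_{>0}}$. By (P2) and adjunction, $T_S$ lies in the preaisle $\mathcal U=(\mathcal C_S)^{\perp_{>0}}\subseteq D^{\le0}(S)$.

Both $T_S$ and $(T/T_0)_S$ are filtered by complexes $C_S[-j]$ with $j\ge0$. So $\mathcal U\subseteq T_S^{\perp_{>0}}$, and $\operatorname{Hom}(T_S,X)\to\operatorname{Hom}((T_0)_S,X)$ is onto for $X\in\mathcal U$. If the first group vanishes, then so does the second, which means $X\in\mathcal U[1]$. Apply Lemma 2.1(b). ∎

For a finite subset $I$ of a commutative ring, $K(I)$ denotes the Koszul complex, in degrees $-|I|,\dots,0$. Its dual $K(I)^*$ is a shift of $K(I)$, and
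$$(K(I)^*[m])^{\perp_{>0}}=\{X:K(I)\otimes X\in D^{\le-m}\}.\tag{2.1}$$

## 3. Definability

A morphism $X\to Y$ is a *pure monomorphism* if $\operatorname{Hom}(C,X)\to\operatorname{Hom}(C,Y)$ is injective for all compact $C$. A class is *definable* if it has the form
$$\{X:\operatorname{Hom}(f,X)=0\text{ for all }f\in\mathcal I\}$$
for a set $\mathcal I$ of morphisms between compact objects. Definable classes are closed under products and pure subobjects, and intersections of definable classes are definable.

The next lemma is a derived form of an argument of Bazzoni and Herbera [BH].

**Lemma 3.1.** *Let $P$ be a countably generated semifree complex, and let $\mathcal Y\subseteq P^{\perp_{>0}}$ be closed under coproducts. There is a definable class $\mathcal D$ with $\mathcal Y\subseteq\mathcal D\subseteq P^{\perp_{>0}}$.*

*Proof.* Write $P=\bigcup_nC_n$ as an increasing union of finitely generated semifree subcomplexes. There are Milnor sequences
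$$0\to{\varprojlim}^1\operatorname{Hom}(C_n,Y[i-1])\to\operatorname{Hom}(P,Y[i])\to\varprojlim\operatorname{Hom}(C_n,Y[i])\to0 .$$
By Emmanouil's theorem [E], a tower $(G_n)$ of abelian groups is Mittag-Leffler if ${\varprojlim}^1G_n^{(\mathbb N)}=0$. Apply the sequences to $Y^{(\mathbb N)}$ for $Y\in\mathcal Y$. It follows that the towers $\operatorname{Hom}(C_n,Y[i])$ are Mittag-Leffler for $i\ge0$. For $i>0$ their limits vanish, so they are pro-zero.

The indices in these conditions can be chosen independently of $Y\in\mathcal Y$. Otherwise a countable coproduct of counterexamples would violate them. Thus:

* For each $n$ and each $i>0$, there is $m\ge n$ such that $\operatorname{Hom}(-,Y)$ kills $C_n[-i]\to C_m[-i]$ for all $Y\in\mathcal Y$.
* For each $n$, there is $m\ge n$ such that $\operatorname{Hom}(C_m,Y)$ and $\operatorname{Hom}(C_l,Y)$ have the same image in $\operatorname{Hom}(C_n,Y)$, for all $l\ge m$ and $Y\in\mathcal Y$. Equivalently, $\operatorname{Hom}(-,Y)$ kills the composites $(C_l/C_n)[-1]\to C_n\to C_m$.

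Let $\mathcal D$ be defined by the morphisms just listed. For $X\in\mathcal D$, the towers $\operatorname{Hom}(C_n,X[i])$ are pro-zero for $i>0$ and Mittag-Leffler for $i=0$. The Milnor sequences give $X\in P^{\perp_{>0}}$. ∎

**Šaroch's theorem** [Š, Thm. 6.1 and its proof]. *Let $(\mathcal A,\mathcal B)$ be a cotorsion pair of modules over a ring, with $\mathcal B$ closed under direct limits. Then every module in $\mathcal A$ has a filtration whose factors are countably presented modules in $\mathcal A$.*

We combine it with a dévissage in the style of [RG] and [HŠT].

**Proposition 3.2.** *Let $\Lambda\to\Gamma$ be a ring homomorphism and $T\in D(\Lambda)$. Suppose that $T'=T\otimes^{\mathbf L}_\Lambda\Gamma$ is silting, and put $\mathcal V=(T')^{\perp_{>0}}$. Then $T^{\perp_{>0}}$ contains a definable class which contains the restriction to $\Lambda$ of every object of $\mathcal V$.*

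*In particular, taking $\Gamma=\Lambda$, the class $T^{\perp_{>0}}$ is definable for every silting object $T$.*

*Proof.* Take $T$ semifree with basis $B$, so that $T'=T\otimes_\Lambda\Gamma$.

*Step 1: a filtration over $\Gamma$.* The category $\mathrm{Ch}(\Gamma)$ is the category of unitary modules over a ring $E$ with enough idempotents $e_n$, $n\in\mathbb Z$. Let $\tilde E$ be obtained from $E$ by adjoining a unit. Then $\mathrm{Ch}(\Gamma)$ is a full subcategory of $\operatorname{Mod}\tilde E$ closed under submodules and quotients. The inclusion has the right adjoint $uM=\bigoplus_nMe_n$, which is exact and preserves direct limits. Hence $\operatorname{Ext}^1_{\tilde E}(P,M)=\operatorname{Ext}^1_{\mathrm{Ch}(\Gamma)}(P,uM)$ for every complex $P$.

For $P=\bigoplus_{j\ge0}T'[-j]$ this gives
$$\mathcal B:=\operatorname{Ker}\operatorname{Ext}^1_{\tilde E}(P,-)=\{M:uM\in\mathcal V\}.$$
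This class is closed under direct limits by (P2). By Šaroch's theorem, $T'$ has a filtration by subcomplexes with countably generated factors $F_j$, $j\in J$, such that $\operatorname{Ext}^1_{\mathrm{Ch}(\Gamma)}(F_j,\mathcal V)=0$.

Since $\mathcal V$ contains all contractible complexes, the terms of each $F_j$ are projective. We may therefore write $T'=\bigoplus_{j\in J}F_j$ as a graded module, with $d(F_j)\subseteq\bigoplus_{i\le j}F_i$.

*Step 2: a filtration over $\Lambda$.* Call a pair of subsets $B'\subseteq B$, $J'\subseteq J$ *closed* if $B'$ spans a subcomplex $T(B')$ of $T$ and
$$T(B')\otimes_\Lambda\Gamma=\bigoplus_{j\in J'}F_j.$$
Unions of closed pairs are closed. Each $b\in B$ lies in a countable closed pair. To see this, repeat the following countably often:

* for each basis element already chosen, add the basis elements occurring in its differential and the indices of its components in $\bigoplus F_j$;
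* for each index $j$ already chosen, add countably many basis elements whose $\Gamma$-span contains $F_j$.

Taking successive unions of countable closed pairs, we obtain a filtration of $T$ with countably generated semifree factors $P_\alpha$. Each $P_\alpha\otimes_\Lambda\Gamma$ is filtered by some of the $F_j$. By (P3), $\mathcal V\subseteq(P_\alpha\otimes_\Lambda\Gamma)^{\perp_{>0}}$.

Let $\mathcal Y$ be the class of restrictions of objects of $\mathcal V$. It is closed under coproducts, and by adjunction it is contained in each $P_\alpha^{\perp_{>0}}$. Lemma 3.1 gives definable classes $\mathcal D_\alpha$ with $\mathcal Y\subseteq\mathcal D_\alpha\subseteq P_\alpha^{\perp_{>0}}$. By (P3), $\bigcap_\alpha\mathcal D_\alpha\subseteq T^{\perp_{>0}}$. ∎

## 4. Proof of Theorem A

Put $\Gamma=\Lambda\otimes_RS$. By the hypothesis on Tor, the restriction of $X_S$ to $\Lambda$ is $X\otimes^{\mathbf L}_RS$.

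Ascent is formal, as in [BHM]. If $T$ is silting, then by adjunction $T_S$ generates and $T_S^{\perp_{>0}}$ is the preimage of $T^{\perp_{>0}}$ under restriction. This class is closed under coproducts, and it contains $T_S$ by (P2). Boundedness clearly ascends.

Now assume that $T_S$ is silting, and put
$$\mathcal V=T_S^{\perp_{>0}},\qquad \mathcal U=\{X\in D(\Lambda):X_S\in\mathcal V\}.$$
Then $\mathcal U$ is a preaisle containing $T$.

**Step 1. The unit $X\to X\otimes_R^{\mathbf L}S$ is a pure monomorphism.** As a pure embedding of $R$-modules, $R\to S$ is a direct limit of split embeddings $R\to S_\lambda$. For compact $C$, the functor
$$M\mapsto\operatorname{Hom}(C,X\otimes^{\mathbf L}_RM)=H^0\big(\mathbf R\!\operatorname{Hom}_\Lambda(C,X)\otimes^{\mathbf L}_RM\big)$$
on $R$-modules preserves direct limits. So it sends $R\to S$ to an injection.

Taking $C$ to be a shift of $\Lambda$, we see that $H^i(X)$ embeds in $H^i(X_S)$. Since $\bigcap_n\mathcal V[n]=T_S^{\perp_{\mathbb Z}}=0$, it follows that $\bigcap_n\mathcal U[n]=0$.

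**Step 2. $\mathcal U\subseteq T^{\perp_{>0}}$.** By Step 1, each $X\in\mathcal U$ is a pure subobject of the restriction of an object of $\mathcal V$. Apply Proposition 3.2.

**Step 3. If $X\in\mathcal U$ and $\operatorname{Hom}(T,X)=0$, then $X\in\mathcal U[1]$.** Choose an exact sequence of $R$-modules $0\to N\to R^{(I)}\to S\to0$. By (P2), $X\otimes_R^{\mathbf L}N\in\mathcal U$. Step 2 then gives $\operatorname{Hom}(T,X\otimes_R^{\mathbf L}N[1])=0$. Therefore every morphism $f\colon T\to X\otimes_R^{\mathbf L}S$ lifts to a morphism $g\colon T\to X^{(I)}$.

Let $C\to T$ be a morphism with $C$ compact. Each component $T\to X$ of $g$ is zero, and $\operatorname{Hom}(C,X^{(I)})=\operatorname{Hom}(C,X)^{(I)}$. So $g$ vanishes on $C$, and hence so does $f$.

By (P3), every morphism from a compact object of $D(\Gamma)$ to $T_S$ factors through $C_S\to T_S$ for some such $C\to T$. By adjunction, every morphism $T_S\to X_S$ in $D(\Gamma)$ therefore vanishes on all compact objects mapping to $T_S$.

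Put $J=\operatorname{Hom}(T_S,X_S)$ and complete the evaluation map to a triangle
$$T_S^{(J)}\to X_S\to Y\to T_S^{(J)}[1].$$
The first map vanishes on compact objects, so $X_S\to Y$ is a pure monomorphism. The first map is also surjective under $\operatorname{Hom}(T_S,-)$, and both $T_S^{(J)}$ and $X_S$ lie in $\mathcal V$. Thus $\operatorname{Hom}(T_S,Y[i])=0$ for all $i\ge0$, that is, $Y\in\mathcal V[1]$. By Proposition 3.2, $\mathcal V[1]$ is closed under pure subobjects. So $X_S\in\mathcal V[1]$, as required.

Lemma 2.1(b) now gives
$$\mathcal U=\langle T\rangle.\tag{4.1}$$
By Lemma 2.1(a), $T$ is silting as soon as it generates.

**Proof of (1).** Suppose $T_S$ is isomorphic to a complex of projectives in degrees $a,\dots,b$. Then $D^{\le a}(\Gamma)\subseteq\mathcal V$, so $D^{\le a}(\Lambda)\subseteq\mathcal U$. By (4.1), $\Lambda[-a]\in\langle T\rangle$. Hence $T$ generates and is silting.

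Step 1 gives $T\in D^{\le b}(\Lambda)$. Step 2 gives $\operatorname{Hom}(T,M[j])=0$ for all modules $M$ and all $j>-a$. So $T$ is isomorphic to a complex of projectives in degrees $a,\dots,b$. If $T_S$ is an $n$-tilting module, we can take $a=-n$ and $b=0$, and Step 1 shows that $T$ has cohomology only in degree $0$.

**Proof of (2).** In $D(\Lambda)$ we have $\Gamma\in\operatorname{Loc}(T\otimes^{\mathbf L}_RS)\subseteq\operatorname{Loc}(T)$, because $T_S$ generates $D(\Gamma)$. Applying $\Lambda\otimes_R^{\mathbf L}-$ to $R\in\operatorname{Loc}(S)$ gives $\Lambda\in\operatorname{Loc}(\Gamma)$. So $T$ generates. ∎

The first assertion of the Corollary is immediate. For the second, recall that a sheaf is locally $n$-tilting if its sections over every affine open form an $n$-tilting module. Every fpqc covering of an affine scheme is refined by a finite affine one, and a module over a finite product of rings is $n$-tilting exactly when its components are. This gives descent. The converse follows from flat ascent and the case of Zariski coverings.

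## 5. Proof of Theorem B

### 5.1. The construction

For a finite subset $I=\{x_1,\dots,x_r\}$ of a commutative ring $B$, put
$$B\{I\}=B[u_1,\dots,u_r]\big/\big(\textstyle\sum u_ix_i-1\big),$$
as in Jouanolou's device. The $x_i$ generate the unit ideal of $B\{I\}$, and $B\{I\}[1/x_i]$ is a polynomial ring over $B[1/x_i]$. Thus $B\{I\}$ is flat over $B$, and its spectrum has image $\operatorname{Spec}B\setminus V(I)$. Infinite tensor products below are direct limits of finite ones along the unit maps.

Fix a countable field $k$. For each $m\ge1$ take a set $\mathfrak B_m$ of $\aleph_m$ *blocks of level $m$*. Each is a set of $m+1$ indeterminates, and all blocks are pairwise disjoint. Let $A_m$ be the polynomial ring over $k$ in the indeterminates of level $m$, and let $A=\bigotimes_mA_m$. Define
$$R=\bigotimes_{\{I,J\}}A\{I\cup J\},$$
where the tensor product is over $A$ and $\{I,J\}$ runs through the pairs of blocks of different levels.

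The ring $R$ is flat over $A$, and $R\otimes_A\operatorname{Frac}(A)$ is a polynomial ring over $\operatorname{Frac}(A)$. So $R$ contains $A$ and has cardinality $\aleph_\omega$. By construction,
$$IR+JR=R\quad\text{for blocks }I,J\text{ of different levels.}\tag{5.1}$$

For a commutative $R$-algebra $S$ put
$$\mathcal U_S=\{U\in D^{\le0}(S):K(I)\otimes U\in D^{\le-m}\text{ for all }m\ge1,\ I\in\mathfrak B_m\}.$$
By (2.1) and Lemma 2.2, there is $T\in D(R)$ such that $\mathcal U_S=\langle T_S\rangle\subseteq T_S^{\perp_{>0}}$ for every $S$.

### 5.2. A faithfully flat extension over which $T$ is silting

For each block $I$, the $R$-algebra $S_I=R\{I\}\times(1+IR)^{-1}R$ is faithfully flat. Indeed, both factors are flat, the first covers the complement of $V(I)$, and the second covers $V(I)$. Hence the tensor product $S=\bigotimes_IS_I$ over $R$ is faithfully flat. It has cardinality $\aleph_\omega$.

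Let $\varepsilon_I\in S$ be the image of $(0,1)\in S_I$, and let $\mathfrak a=\sum_I\varepsilon_IS$. If $I$ has level $m$, then by (5.1) every block of another level generates the unit ideal of $\varepsilon_IS$. Thus $\varepsilon_IS[m]\in\mathcal U_S\subseteq\operatorname{Loc}(T_S)$. The ideal $\mathfrak a$ is a directed union of direct summands of finite sums of the $\varepsilon_IS$, so $\mathfrak a\in\operatorname{Loc}(T_S)$.

Every block generates the unit ideal of $S/\mathfrak a$, so $S/\mathfrak a\in\mathcal U_S$. Therefore $S\in\operatorname{Loc}(T_S)$. By Lemma 2.1(a), $T_S$ is silting with $T_S^{\perp_{>0}}=\mathcal U_S$. In particular it is of finite type.

### 5.3. An object orthogonal to $T$

For $I\in\mathfrak B_m$ let
$$L_I=\Big(\bigoplus_{x\in I}k[I][1/x]\to\bigoplus_{\{x,x'\}\subseteq I}k[I][1/xx']\to\cdots\Big),$$
in degrees $0,\dots,m$, be the Čech complex of $\mathbb A^{m+1}_k\setminus\{0\}$. It has $H^0(L_I)=k[I]$ and $H^j(L_I)=0$ for $0<j<m$, and $K(I)\otimes_{k[I]} L_I$ is acyclic.

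Let $L$ be the tensor product over $k$ of all the $L_I$. It is a complex of $A$-modules with $H^0(L)=A$. Put
$$X=R\otimes_AL.$$
Then $H^0(X)=R\neq0$.

**Proposition 5.1.** *$\operatorname{Hom}(U,X[i])=0$ for all $U\in\mathcal U_R$ and all $i\in\mathbb Z$.*

Since $T\in\mathcal U_R$, this shows that $T$ does not generate and completes the proof of Theorem B.

To prove the proposition, fix $m\ge1$. It suffices to show that $X$ belongs to
$$\mathcal Z=\{Y\in D(R):\operatorname{Hom}(U,Y[i])=0\text{ for all }U\in\mathcal U_R,\ i<m\}.$$
This class contains $D^{\ge m}(R)$ and is closed under products, extensions, summands and $[-1]$. We need two further properties.

**(Z1)** *An $R$-module $N$ killed by a block $I\in\mathfrak B_m$ lies in $\mathcal Z$.*

Indeed, $N$ is a summand of $K(I)^*\otimes N$. For $i<m$ we have $\operatorname{Hom}(U,K(I)^*\otimes N[i])=\operatorname{Hom}(K(I)\otimes U,N[i])=0$.

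**(Z2)** *Suppose there are triangles $Y_{j-1}\to Z_j\to Y_j\to Y_{j-1}[1]$ for $1\le j\le m$, with $Z_j\in\mathcal Z$ and $Y_m\in D^{\ge0}(R)$. Then $Y_0\in\mathcal Z$.*

Indeed, for $i<m$, dimension shifting shows that $\operatorname{Hom}(U,Y_0[i])$ is a quotient of $\operatorname{Hom}(U,Y_m[i-m])=0$.

The cardinalities enter only in the next lemma. Inductions of this kind along the $\aleph_j$ go back to Kuratowski's free set theorem; compare also [Ao, Z, DH].

**Lemma 5.2.** *Let $Q$ be a commutative $k$-algebra and $R\to A_m\otimes_kQ$ a homomorphism of $A_m$-algebras. Then $A_m\otimes_kW\in\mathcal Z$ for every $W\in D^{\ge0}(Q)$.*

*Proof.* By truncation we may assume that $W$ is a module. Partition $\mathfrak B_m$ into sets $\mathfrak C_1,\dots,\mathfrak C_m$ with $|\mathfrak C_j|=\aleph_j$. Correspondingly $A_m=B_1\otimes\cdots\otimes B_m$. All tensor products in this proof are over $k$.

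Define $k$-linear functors $\Phi_j$ from vector spaces to $B_1\otimes\cdots\otimes B_j$-modules by $\Phi_0(V)=V$ and
$$\Phi_j(V)=\operatorname{Coker}\Big(\Phi_{j-1}(B_j\otimes V)\xrightarrow{\ \rho_j\ }\prod_{I\in\mathfrak C_j}\Phi_{j-1}\big((B_j/IB_j)\otimes V\big)\Big).$$
Every element of $\Phi_j(V)$ comes from $\Phi_j(V')$ for a subspace $V'\subseteq V$ of dimension at most $\aleph_j$. This follows by induction, since an element of the product has $\aleph_j$ coordinates.

We claim that $\rho_j$ is injective. An element $\xi$ of its source comes from $\Phi_{j-1}(V')$, where $V'\subseteq B_j\otimes V$ has dimension at most $\aleph_{j-1}$. At most $\aleph_{j-1}$ indeterminates occur in elements of $V'$, so some block $I\in\mathfrak C_j$ contains none of them. The map $V'\to(B_j/IB_j)\otimes V$ is then injective, hence split, and it stays injective after applying $\Phi_{j-1}$. So $\rho_j(\xi)=0$ forces $\xi=0$.

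Put $Y_j=\Phi_j(B_{j+1}\otimes\cdots\otimes B_m\otimes W)$. By functoriality these are $A_m\otimes Q$-modules, hence $R$-modules, and $Y_0=A_m\otimes W$. We have exact sequences of $R$-modules
$$0\to Y_{j-1}\xrightarrow{\ \rho_j\ } Z_j\to Y_j\to0,$$
where $Z_j$ is a product of modules each killed by a block of level $m$. Apply (Z1) and (Z2). ∎

*Proof of Proposition 5.1.* Separate level $m$ from the other levels by writing $A=A_m\otimes_kA'$ and $L=L_m\otimes_kL'$. By the Künneth formula, the cone of $A_m\to L_m$ lies in $D^{\ge m}$. Since $R$ is flat over $A$, the formula
$$\Psi(Y)=R\otimes_A(L_m\otimes_kY)$$
defines a triangulated functor $D(A')\to D(R)$ that preserves $D^{\ge0}$. We have $X=\Psi(L')$.

Let $A''$ be the tensor product over $A'$ of the algebras $A'\{J\}$, for all blocks $J$ of level different from $m$. It is flat over $A'$.

*Claim 1. If $Y\in D^{\ge0}(A'')$, then $\Psi(Y)\in\mathcal Z$.*

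Consider the presentation of $R\otimes_{A'}A''$ as an algebra over $A_m\otimes_kA''$. The indeterminates of level $m$ occur only in relations
$$\textstyle\sum_ia_ix_i+\sum_jb_jy_j=1,$$
where $I=\{x_i\}$ has level $m$ and $J=\{y_j\}$ has another level. The generators $a_i,b_j$ occur in no other relation.

Choose $c_j\in A''$ with $\sum_jc_jy_j=1$. The change of variables $b_j'=b_j+c_j\sum_ia_ix_i$ turns the relation into $\sum_jb_j'y_j=1$. After making this change for all such pairs, every relation has coefficients in $A''$. Thus
$$R\otimes_{A'}A''\cong A_m\otimes_kQ$$
as $A_m\otimes_kA''$-algebras, for some $A''$-algebra $Q$. The left side is flat over $A''$, hence so is its direct summand $Q$.

It follows that $\Psi(Y)\cong L_m\otimes_kW$ with $W=Q\otimes_{A''}Y\in D^{\ge0}(Q)$. The cone of $A_m\otimes_kW\to L_m\otimes_kW$ lies in $D^{\ge m}$, so Lemma 5.2 proves the claim.

Now let $\mathcal Y$ be the class of $Y\in D^{\ge0}(A')$ such that $K(J)\otimes Y=0$ for all blocks $J$ of level different from $m$. It contains $L'$ and is closed under tensoring with flat modules.

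*Claim 2. If $Y\in\mathcal Y$, then the cone of $Y\to Y\otimes_{A'}A''$ lies in $\mathcal Y$.*

We only need to show that this map is injective on $H^0$. By iteration and passage to the direct limit, it is enough to treat $Y\to Y\otimes_{A'}A'\{J\}$ for a single block $J$.

An element of the kernel on $H^0$ vanishes in $H^0(Y)[1/y]$ for each $y\in J$, because $A'\{J\}[1/y]$ is a polynomial ring over $A'[1/y]$. So it is killed by a power of the ideal generated by $J$. But the submodule of $H^0(Y)$ killed by $J$ is $H^0(K(J)^*\otimes Y)=0$. Hence the kernel is zero, proving the claim.

Put $Y_0=L'$, and let $Y_j$ be the cone of $Y_{j-1}\to Y_{j-1}\otimes_{A'}A''$. By Claim 2, all $Y_j$ lie in $D^{\ge0}(A')$. By Claim 1, the triangles
$$\Psi(Y_{j-1})\to\Psi(Y_{j-1}\otimes_{A'}A'')\to\Psi(Y_j)\to\Psi(Y_{j-1})[1]$$
satisfy the hypotheses of (Z2). Thus $X=\Psi(Y_0)\in\mathcal Z$. Since $m$ was arbitrary, the proposition follows. ∎

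## 6. Proof of Theorem C

### Parts (1) and (2)

Write $X^+=\operatorname{Hom}_{\mathbb Z}(X,\mathbb Q/\mathbb Z)$ for the character dual, which is always pure-injective. For an object $E$ put
$${}^{\perp_{>0}}E=\{Y:\operatorname{Hom}(Y,E[i])=0\text{ for all }i>0\}.$$
A pure-injective object $E$ is *cosilting* exactly when ${}^{\perp_{\mathbb Z}}E=0$ and the class ${}^{\perp_{>0}}E$ contains $E$ and is closed under products [BHM, §3].

Let $T\in D(\Lambda)$ be silting. By Proposition 3.2, $\mathcal U=T^{\perp_{>0}}$ is defined by a set $\mathcal I$ of morphisms between compact objects. Let $\mathcal W\subseteq D(\Lambda^{\mathrm{op}})$ be the definable class given by the duals $f^*=\mathbf R\!\operatorname{Hom}_\Lambda(f,\Lambda)$, $f\in\mathcal I$. For compact $C$ there is a natural isomorphism $\operatorname{Hom}(C,X)^+\cong\operatorname{Hom}(C^*,X^+)$. Therefore
$$X\in\mathcal U\iff X^+\in\mathcal W,\qquad Y\in\mathcal W\iff Y^+\in\mathcal U.\tag{6.1}$$
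Since $\operatorname{Hom}(Y,T^+[i])\cong\operatorname{Hom}(T,Y^+[i])$, we get ${}^{\perp_{>0}}(T^+)=\mathcal W$ and ${}^{\perp_{\mathbb Z}}(T^+)=0$. The class $\mathcal W$ contains $T^+$ and is closed under products. So $T^+$ is cosilting, proving (1).

Now let $\Lambda=R$ be commutative noetherian. Hrbek and Nakamura [HN, Cor. 2.14] proved that for every pure-injective cosilting object $E$ of $D(R)$ there is a set $\mathcal C$ of compact objects with ${}^{\perp_{>0}}E=\{Y:\operatorname{Hom}(\mathcal C,Y)=0\}$. Apply this to $E=T^+$. By (6.1),
$$\mathcal U=\{X:\operatorname{Hom}(\mathcal C^*,X)=0\}.$$
As $\mathcal U$ is closed under $[1]$, it equals $(\mathcal C^*[1])^{\perp_{>0}}$, so $T$ is of finite type.

By [AH, Thm. 3.8], the classes of silting objects of finite type correspond to the decreasing $\mathbb Z$-filtrations of $\operatorname{Spec}R$ by specialization-closed subsets with union $\operatorname{Spec}R$ and empty intersection. These are the same as order-preserving maps $\operatorname{Spec}R\to\mathbb Z$. This proves (2).

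### Part (3)

We use an idempotent maximal ideal, as in Keller's counterexample to the telescope conjecture [K] and Bazzoni's cotilting module that is not of cofinite type [Ba].

Let $V$ be a valuation domain with value group $\bigoplus_{n\ge1}\mathbb Z$, in which an element is positive if its first nonzero coordinate is positive. Let $\mathfrak m$ be the maximal ideal and $k=V/\mathfrak m$. Choose $t_n\in V$ whose value is the $n$-th basis vector. Then $t_n\in t_{n+1}^jV$ for all $j$, and we have increasing unions
$$\mathfrak m=\bigcup_nt_nV=\bigcup_nt_nV[1/t_{n+1}].\tag{6.2}$$
Thus $\mathfrak m=\mathfrak m^2$ is flat of projective dimension at most $1$. Consequently $\operatorname{pd}_Vk\le2$, $\mathfrak m\otimes_Vk=0$ and $k\otimes_V^{\mathbf L}k=k$.

By (2.1) and Lemma 2.2, there is $T'\in D(V)$ with
$$\mathcal U':=\{X\in D^{\le0}(V):K(t_n)\otimes X\in D^{\le-n}\text{ for all }n\ge1\}=\langle T'\rangle\subseteq(T')^{\perp_{>0}}.$$
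For $X\in\mathcal U'$ and every $n$, the complex $k\otimes^{\mathbf L}X$ is a summand of $k\otimes^{\mathbf L}K(t_n)\otimes X\in D^{\le-n}$. So $k\otimes^{\mathbf L}X=0$ and $\mathfrak m\otimes X\cong X$. Put
$$T=T'\oplus k[-2],\qquad\mathcal U=\{X:\mathfrak m\otimes X\in\mathcal U',\ \ k\otimes^{\mathbf L}X\in D^{\le2}\}.$$
Then $\mathcal U$ is a preaisle containing $T$.

*We have $\mathcal U\subseteq T^{\perp_{>0}}$.* Let $X\in\mathcal U$ and consider the triangle $\mathfrak m\otimes X\to X\to Y\to\mathfrak m\otimes X[1]$, where $Y=k\otimes^{\mathbf L}X$. The first term lies in $\mathcal U'\subseteq(T')^{\perp_{>0}}$. It also lies in $(k[-2])^{\perp_{>0}}$, because it is in $D^{\le0}$ and $\operatorname{pd}k\le2$. The term $Y$ is a complex of $k$-vector spaces. Since $k\otimes^{\mathbf L}T'=0$ and $k\otimes^{\mathbf L}k=k$, adjunction gives
$$\operatorname{Hom}(T',Y[i])=0,\qquad\operatorname{Hom}(k[-2],Y[i])=H^{i+2}(Y)=0\qquad(i>0).$$

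*The object $T$ generates.* The element $t_j$ is invertible in $V[1/t_n]$ for $j\ge n$. So $V[1/t_n][n]\in\mathcal U'\subseteq\operatorname{Loc}(T)$. By (6.2), $\mathfrak m\in\operatorname{Loc}(T)$. Since also $k\in\operatorname{Loc}(T)$, we get $V\in\operatorname{Loc}(T)$.

By Lemma 2.1(a), $T$ is silting and $T^{\perp_{>0}}=\mathcal U$.

*The object $T$ is not of finite type.* Let $C$ be compact with $\mathcal U\subseteq C^{\perp_{>0}}$. Represent $C$ by a minimal bounded complex of finitely generated free modules over the local ring $V$. Since $k[-2]\in\mathcal U$, we have $\operatorname{Hom}(C,k[j])=0$ for $j\ge-1$. By minimality, $C$ is concentrated in degrees $\ge2$. Hence $V[-2]\in C^{\perp_{>0}}$.

If $T$ were of finite type, it would follow that $V[-2]\in\mathcal U$. This is false, because $\mathfrak m[-2]\notin D^{\le0}(V)$. ∎
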